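# A second-moment proof of the functional Bahadur representation in smoothing spline models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional Bahadur representation of Shang and Cheng [*Ann. Statist.* **41** (2013) 2608–2638] approximates the error of a smoothing spline estimate by the penalized score at the true function. We prove it in full from Taylor's formula, the Cauchy–Schwarz inequality and the variance of a sample mean. The proof uses no entropy bound, chaining, exponential inequality or truncation. It gives a remainder that has no logarithmic factors and is at most of the original order, and it does not need exponential moments. As a by-product, the convergence rate assumed in the original theorem is shown to follow from its other hypotheses.

*AMS subject classifications.* Primary 62G20; secondary 62G08.

*Key words and phrases.* Functional Bahadur representation, penalized likelihood, reproducing kernel, smoothing spline.

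## 1. Introduction

Smoothing splines estimate an unknown function by balancing a likelihood against a roughness penalty; see [7, 18]. To build confidence intervals or tests from such an estimate, one needs to approximate its error by a sum of independent terms. In finite dimensions this is the role of the Bahadur representation [1]. Building on [14], Shang and Cheng [15] established a *functional Bahadur representation* (FBR) for smoothing splines and based their local and global inference on it. This article gives a short, elementary proof of that result, Theorem 3.4 of [15].

Two models illustrate what has to be done. In normal regression the score is affine in the unknown function, so it is enough to compare the empirical Hessian with its mean. In logistic regression the score is nonlinear, and it must be linearized at an estimate that depends on the data. The proof in [15] handles both by regarding the centered increment of the score as a Hilbert-space-valued empirical process indexed by a Sobolev class. The derivatives of the likelihood are truncated at order $\log n$, and the process is bounded by a concentration inequality that rests on metric entropy and chaining. Later extensions also rely on empirical process theory; see [3] and, recently, [4].

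Our argument applies Taylor's formula before any centering. The linear term is then a bilinear form weighted by the second derivative of the likelihood at the truth. The nonlinear term is dominated by a quadratic form weighted by an envelope of the third derivative. Neither weight involves the estimate, and a bilinear form with a fixed weight is controlled uniformly by the sum of the squares of its matrix entries. One variance calculation, used for these two weights, therefore replaces all of the empirical process theory.

That calculation is not new. Second-moment bounds in an eigenbasis appear in the linearization of Cox and O'Sullivan [5]. The closest precedent is the quadratic approximation method of Gu and Qiu [8] and Gu [7, Chapter 9], which contains our Lemma 3.2 in essence. There it is used to obtain convergence rates, under the assumption that the curvature stays comparable to its true value on a set containing the estimate. In learning theory the same device appears as Hilbert–Schmidt concentration of a covariance operator [2]. Our contribution is to show that a second application, to the third-derivative envelope, yields the whole FBR over the full range $h\to0$, $nh^2\to\infty$, where $h$ is the bandwidth.

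Other related expansions concern different settings. Singh and Vijaykumar [16] derive a Bahadur representation for kernel ridge regression with bounded errors, using its closed form and Bernstein inequalities. Marteau-Ferey et al. [12] bound the excess risk for self-concordant losses, and Spokoiny [17] gives finite-sample Fisher and Wilks expansions. For possibly nonsmooth losses in additive error models, Kalogridis [11] linearizes the objective by symmetrization and contraction. Mostafaiy and Dawood [13] obtain a representation under a null hypothesis, with an error factor involving $(nh^3)^{-1/2}$. We know of no earlier proof of the general FBR by second moments alone.

As a by-product, the inequality behind the FBR also gives the convergence rate of the estimate, which is a hypothesis of the theorem in [15]. This step uses the familiar localization argument for concave criteria; see [9, 10]. Our scope is limited to the representation and its immediate consequences. We do not reprove the results of [15] on confidence bands and likelihood ratio tests, and we do not claim that our remainder is optimal.

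Section 2 fixes the model and the Hilbert space. Section 3 states the FBR and two consequences, and Section 4 gives examples. All proofs are in the Supplement that follows, and they invoke no result of [15]. Section S.1 contains the entire proof of the FBR.

## 2. Preliminaries

### 2.1. Notation and assumptions

We keep the setting and most of the notation of [15]. The observations $T_i=(Y_i,Z_i)$, $1\le i\le n$, are independent copies of $T=(Y,Z)$, with $Z\in\mathbb I=[0,1]$. The parameter space $\mathcal H$ is the Sobolev space $H^m(\mathbb I)$, $m>1/2$, or its periodic subspace, and
$$J(f,g)=\int_{\mathbb I}f^{(m)}(z)g^{(m)}(z)\,dz .$$
Let $\ell(y;a)$ be a log-likelihood or a quasi-likelihood. The true function $g_0\in\mathcal H$ is estimated by a maximizer $\widehat g_{n,\lambda}$ over $\mathcal H$ of
$$\ell_{n,\lambda}(g)=\frac1n\sum_{i=1}^n\ell\bigl(Y_i;g(Z_i)\bigr)-\frac\lambda2J(g,g).$$
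Put
$$h=\lambda^{1/(2m)},\qquad r_n=(nh)^{-1/2}+h^m .$$

For a function $\varphi$ of $T$, let $P_n\varphi$ be its sample mean and $P\varphi$ its integral under the law of $T$. Inside $P_n$ and $P$, an element $f\in\mathcal H$ stands for $f(Z)$. The derivatives of $\ell$ in $a$ are written $\dot\ell_a$, $\ddot\ell_a$ and $\ell'''_a$. Given a bounded open interval $\mathcal I$ containing the range of $g_0$, define
$$\epsilon=\dot\ell_a\bigl(Y;g_0(Z)\bigr),\qquad B=\ddot\ell_a\bigl(Y;g_0(Z)\bigr),\qquad M=\sup_{a\in\mathcal I}|\ell'''_a(Y;a)|.$$
Let $C_\ell=\sup_zE(M\mid Z=z)$, where the supremum may be read as an essential one.

**Assumption A.1.**

(a) The function $a\mapsto\ell(y;a)$ is concave and of class $C^3$. For some $\mathcal I$ as above, $EB^2$, $EM^2$ and $C_\ell$ are finite.

(b) The information $I(Z)=-E(B\mid Z)$ lies a.s. in $[C_2^{-1},C_2]$ for some constant $C_2>0$.

(c) Almost surely, $E(\epsilon\mid Z)=0$ and $E(\epsilon^2\mid Z)=I(Z)$.

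Parts (b) and (c) are those of [15]. In place of the moment conditions in (a), that paper requires bounded conditional exponential moments of $\sup_{a\in\mathcal I}|\ddot\ell_a(Y;a)|$ and of $M$. Those requirements imply ours, since $x\le e^x$ and $x^2\le2e^x$ for $x\ge0$.

### 2.2. Reproducing kernel Hilbert space

Set $V(f,g)=E\{I(Z)f(Z)g(Z)\}$ and
$$\langle f,g\rangle=V(f,g)+\lambda J(f,g),\qquad \|g\|^2=\langle g,g\rangle. \tag{2.1}$$
The next condition is taken unchanged from [15].

**Assumption A.2.** There are uniformly bounded functions $h_0,h_1,\ldots\in\mathcal H$ and nondecreasing numbers $\gamma_\nu\asymp\nu^{2m}$ with
$$V(h_\mu,h_\nu)=\delta_{\mu\nu},\qquad J(h_\mu,h_\nu)=\gamma_\nu\delta_{\mu\nu}.$$
For each $g\in\mathcal H$, the series $\sum_\nu V(g,h_\nu)h_\nu$ converges to $g$ in $\|\cdot\|$.

Under (2.1), $\mathcal H$ is a separable reproducing kernel Hilbert space (RKHS) of continuous functions. We recall the standard reason. Assumption A.2 forces the law of $Z$ to have infinite support, so $V$ is positive definite on the polynomials of degree less than $m$. Each $g$ is uniformly within $J(g,g)^{1/2}$ of its Taylor polynomial of degree $m-1$ at zero. Hence, for fixed $\lambda$, the norm $\|g\|$ controls both that polynomial and $g^{(m)}$, and it is equivalent to the Sobolev norm. Our proofs use only the RKHS property and Assumption A.2, so they also cover noninteger $m>1/2$ for any penalty with these two properties.

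Let $K_z=K(z,\cdot)$ be the reproducing kernel, so that $\langle K_z,g\rangle=g(z)$, and put $\kappa=\sup_z\|K_z\|$. For any orthonormal basis $(e_\nu)$ of $\mathcal H$, the Cauchy–Schwarz inequality and Parseval's identity give
$$\|g\|_{\sup}\le\kappa\|g\|,\qquad \sum_\nu e_\nu(z)^2=\|K_z\|^2\le\kappa^2. \tag{2.2}$$

The penalized score $S_{n,\lambda}(g)\in\mathcal H$ is the gradient of $\ell_{n,\lambda}$ at $g$:
$$\langle S_{n,\lambda}(g),f\rangle=P_n\bigl\{\dot\ell_a(Y;g(Z))f\bigr\}-\lambda J(g,f),\qquad f\in\mathcal H. \tag{2.3}$$
It vanishes at $\widehat g_{n,\lambda}$. If $W_\lambda$ is defined by $\langle W_\lambda g,f\rangle=\lambda J(g,f)$, then
$$S_{n,\lambda}(g_0)=\frac1n\sum_{i=1}^n\epsilon_iK_{Z_i}-W_\lambda g_0. \tag{2.4}$$

## 3. Functional Bahadur representation

This section states the representation and then draws from it a constrained version and a pointwise limit theorem.

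### 3.1. Functional Bahadur representation

Two lemmas are needed. The first is the usual bound on the kernel, which is also recorded in [15].

**Lemma 3.1.** *Under Assumption A.2, $\kappa^2=O(h^{-1})$ as $h\to0$.*

The second is the only probabilistic estimate in the proof of the FBR; compare [7, 8].

**Lemma 3.2.** *Let $w=w(T)$ satisfy $Ew^2<\infty$. There is a random variable $D_n(w)\ge0$ with $E\{D_n(w)^2\}\le\kappa^4Ew^2/n$ such that*
$$|(P_n-P)(wfg)|\le D_n(w)\,\|f\|\,\|g\|\qquad\text{for all } f,g\in\mathcal H. \tag{3.1}$$

Since (3.1) holds for all $f$ and $g$ at once, these functions may depend on the data.

The last hypothesis of the theorem in [15] is a rate of convergence.

**Assumption A.3.** $\|\widehat g_{n,\lambda}-g_0\|=O_P(r_n)$.

In [15] this rate is verified under consistency in the Sobolev norm and a condition on $h$ stronger than $nh^2\to\infty$ by logarithmic factors. The following proposition shows that neither is required. It is not used in the proof of Theorem 3.4.

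**Proposition 3.3.** *Let Assumptions A.1 and A.2 hold, with $h\to0$ and $nh^2\to\infty$. With probability tending to one, $\ell_{n,\lambda}$ attains its maximum, and every maximizer satisfies $\|\widehat g_{n,\lambda}-g_0\|\le2\|S_{n,\lambda}(g_0)\|$. Moreover, $\|S_{n,\lambda}(g_0)\|=O_P(r_n)$, so Assumption A.3 holds.*

We can now state the main result.

**Theorem 3.4** (Functional Bahadur representation). *Let Assumptions A.1–A.3 hold, with $h\to0$ and $nh^2\to\infty$. Then*
$$\|\widehat g_{n,\lambda}-g_0-S_{n,\lambda}(g_0)\|=O_P(b_n),\qquad b_n=n^{-1/2}h^{-1}r_n+C_\ell h^{-1/2}r_n^2. \tag{3.2}$$
*In particular, the left side is $O_P(a_n\log n)$, where*
$$a_n=n^{-1/2}r_nh^{-(6m-1)/(4m)}(\log\log n)^{1/2}+C_\ell h^{-1/2}\bigl((nh)^{-1}+h^{2m}\bigr)/\log n,$$
*and $a_n\log n=o(n^{-m/(2m+1)})$ when $h\asymp n^{-1/(2m+1)}$.*

The last sentence is Theorem 3.4 of [15]. The second terms of $b_n$ and $a_n\log n$ have the same order. The first term of $a_n\log n$ exceeds that of $b_n$ by the diverging factor $h^{-(2m-1)/(4m)}(\log\log n)^{1/2}\log n$.

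**Remark 3.1.** Apart from the RKHS property, the eigensystem enters only through Lemma 3.1. It can be dispensed with if $m$ is an integer and $Z$ has a density bounded away from zero. Indeed, Sobolev's inequality $\|f\|_{\sup}^2\le C\{\int_{\mathbb I}f^2+J(f,f)\}$, rescaled to a subinterval of length $h\le1$ containing $z$, gives
$$g(z)^2\le Ch^{-1}\Bigl\{\int_{\mathbb I}g^2+h^{2m}J(g,g)\Bigr\}\le C'h^{-1}\|g\|^2 .$$
This well-known bound (see [6]) is again $\kappa^2=O(h^{-1})$.

### 3.2. Local asymptotic behavior

Testing a local value requires the expansion of a constrained estimate. This follows by projection.

**Corollary 3.5** (Restricted FBR). *Let $\mathcal H_0$ be a closed linear subspace of $\mathcal H$ with orthogonal projection $\Pi$. Under the conditions of Proposition 3.3, $\ell_{n,\lambda}$ has a maximizer $\widetilde g$ over $g_0+\mathcal H_0$ with probability tending to one, and*
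$$\|\widetilde g-g_0-\Pi S_{n,\lambda}(g_0)\|=O_P(b_n).$$

For $\mathcal H_0=\{g:g(z_0)=0\}$, the function $\Pi S_{n,\lambda}(g_0)$ is the restricted score of [15] under the null hypothesis. The corollary thus contains Theorem 4.3 of that paper, without its rate assumption.

Evaluating (3.2) at a point gives the next result. Write $g_0^*=g_0-W_\lambda g_0$.

**Corollary 3.6** (Pointwise behavior). *Let Assumptions A.1 and A.2 hold with $m>1$. Suppose that $h\to0$, $nh^3\to\infty$ and $C_\ell\,nh^{4m-1}\to0$. Then*
$$\sqrt{nh}\,\sup_{z\in\mathbb I}\Bigl|\widehat g_{n,\lambda}(z)-g_0^*(z)-\frac1n\sum_{i=1}^n\epsilon_iK(Z_i,z)\Bigr|=o_P(1). \tag{3.3}$$
*If, in addition, $E(|\epsilon|^3\mid Z)$ is a.s. bounded and $hV(K_{z_0},K_{z_0})\to\sigma_{z_0}^2$, then*
$$\sqrt{nh}\,\bigl(\widehat g_{n,\lambda}(z_0)-g_0^*(z_0)\bigr)\xrightarrow{d}N(0,\sigma_{z_0}^2).$$

## 4. Examples

In the three examples below, $m$ is an integer and the density of $Z$ is bounded away from zero. By Remark 3.1 and Proposition 3.3, only Assumption A.1 has to be checked.

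**Example 4.1** ($L_2$ regression). Let $E(Y\mid Z)=g_0(Z)$, $\operatorname{Var}(Y\mid Z)=\sigma^2$ and $\ell(y;a)=-(y-a)^2/(2\sigma^2)$. Then $B=-\sigma^{-2}$ and $M=0$, so $b_n=n^{-1/2}h^{-1}r_n$. For $m\ge2$ and $h=n^{-d}$, the expansion (3.3) holds whenever $0<d<1/3$. The corresponding condition $a_n\log n=o(n^{-1/2})$ of [15] requires $d<2m/(8m-1)$, which is $d<4/15$ for cubic splines.

**Example 4.2** (Logistic regression). Let $Y$ be binary with conditional log odds $g_0(Z)$, and let $\ell(y;a)=ya-\log(1+e^a)$. The first three derivatives of $\ell$ are bounded. The information is bounded away from zero because $g_0$ is bounded. Hence Assumption A.1 holds. For cubic splines with $h=n^{-d}$, (3.3) holds when $1/7<d<1/3$.

**Example 4.3** (Gamma quasi-likelihood). Let $Y\ge0$ have conditional mean $e^{g_0(Z)}$ and conditional variance $e^{2g_0(Z)}$, and take $\ell(y;a)=-ye^{-a}-a$. Then $\epsilon=Ye^{-g_0(Z)}-1$ and $I=1$, while $|B|$ and $M$ are at most constant multiples of $Y$. Assumption A.1 therefore follows from the mean and variance specification alone. This covers lognormal responses, for which the exponential moment conditions of [15] fail.

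## Supplement: Proofs

### S.1. Proof of the functional Bahadur representation

**Proof of Lemma 3.1.** By Assumption A.2, the functions $e_\nu=(1+\lambda\gamma_\nu)^{-1/2}h_\nu$ form an orthonormal basis. Choose $c>0$ and $\nu_0\ge1$ such that $\gamma_\nu\ge c\nu^{2m}$ for $\nu\ge\nu_0$, and let $C=\sup_\nu\|h_\nu\|_{\sup}^2$. For every $z$,
$$\|K_z\|^2=\sum_\nu\frac{h_\nu(z)^2}{1+\lambda\gamma_\nu}\le C\Bigl(\nu_0+\frac1h\int_0^\infty\frac{dx}{1+cx^{2m}}\Bigr).$$
The integral is finite since $2m>1$. ∎

**Proof of Lemma 3.2.** Fix an orthonormal basis $(e_\nu)$ and define
$$D_n(w)^2=\sum_{\mu,\nu}\bigl\{(P_n-P)(we_\mu e_\nu)\bigr\}^2 .$$
The bilinear form $(f,g)\mapsto(P_n-P)(wfg)$ is continuous by (2.2). We may therefore expand $f$ and $g$ in the basis, and the Cauchy–Schwarz inequality for the double sum gives (3.1). By the formula for the variance of a sample mean and (2.2),
$$E\{D_n(w)^2\}=\frac1n\sum_{\mu,\nu}\operatorname{Var}\{we_\mu(Z)e_\nu(Z)\}\le\frac1nE\Bigl\{w^2\Bigl(\sum_\nu e_\nu(Z)^2\Bigr)^2\Bigr\}\le\frac{\kappa^4Ew^2}{n}.\qquad∎$$

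**Proof of Theorem 3.4.** The range of $g_0$ is compact and $\mathcal I$ is open. Hence there is $\delta>0$ such that $g_0(z)+s\in\mathcal I$ for all $z\in\mathbb I$ and $|s|\le\delta$. By the two lemmas and Markov's inequality,
$$\Delta_n:=D_n(B)+\tfrac\delta2D_n(M)=O_P(n^{-1/2}h^{-1}). \tag{S.1}$$

Take any $u\in\mathcal H$ with $\kappa\|u\|\le\delta$. Then $\|u\|_{\sup}\le\delta$, and Taylor's formula gives
$$\dot\ell_a\bigl(Y;g_0(Z)+u(Z)\bigr)=\epsilon+Bu(Z)+\rho,\qquad|\rho|\le\tfrac12Mu(Z)^2 .$$
Insert this in (2.3) and add $\langle u,f\rangle=-P(Buf)+\lambda J(u,f)$. The penalty terms cancel, leaving
$$\bigl\langle S_{n,\lambda}(g_0+u)-S_{n,\lambda}(g_0)+u,\;f\bigr\rangle=(P_n-P)(Buf)+P_n(\rho f).$$

Let $\|f\|\le1$. By Lemma 3.2 with $w=B$, the first term on the right is at most $D_n(B)\|u\|$ in absolute value. For the second, note that $P(Mu^2)\le C_\ell Pu^2\le C_2C_\ell\|u\|^2$ by Assumption A.1. Thus (2.2) and Lemma 3.2 with $w=M$ yield
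$$|P_n(\rho f)|\le\tfrac\kappa2P_n(Mu^2)\le\tfrac\kappa2\bigl\{C_2C_\ell+D_n(M)\bigr\}\|u\|^2 .$$
Taking the supremum over $f$, we obtain, for every sample and all $u$ with $\kappa\|u\|\le\delta$,
$$\bigl\|S_{n,\lambda}(g_0+u)-S_{n,\lambda}(g_0)+u\bigr\|\le\Delta_n\|u\|+\tfrac12C_2C_\ell\,\kappa\|u\|^2. \tag{S.2}$$

Now let $u=\widehat g_{n,\lambda}-g_0$, so that $S_{n,\lambda}(g_0+u)=0$ and $\|u\|=O_P(r_n)$. By Lemma 3.1,
$$\kappa r_n=O\bigl((nh^2)^{-1/2}+h^{m-1/2}\bigr)=o(1). \tag{S.3}$$
Hence (S.2) applies with probability tending to one. Together with (S.1) and Lemma 3.1, it gives (3.2).

It remains to compare the rates. We have $(6m-1)/(4m)>1$ and $r_n^2\le2\{(nh)^{-1}+h^{2m}\}$, so $b_n\le2a_n\log n$ for large $n$. If $h\asymp n^{-1/(2m+1)}$, then $r_n\asymp n^{-m/(2m+1)}$ and $n^{-1/2}\asymp h^{m+1/2}$. Therefore
$$\frac{a_n\log n}{r_n}=O\Bigl(h^{(2m-1)^2/(4m)}(\log\log n)^{1/2}\log n+h^{m-1/2}\Bigr)=o(1).\qquad∎$$

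### S.2. Proofs of the consequences

Relations (S.1)–(S.3) were derived without Assumption A.3, so they are available below.

**Proof of Proposition 3.3.** Write $S=S_{n,\lambda}(g_0)$. By Assumption A.1(c), the summands $\epsilon_iK_{Z_i}$ in (2.4) are centered. Hence
$$E\Bigl\|\frac1n\sum_{i=1}^n\epsilon_iK_{Z_i}\Bigr\|^2=\frac1nE\{\epsilon^2\|K_Z\|^2\}\le\frac{C_2\kappa^2}n .$$
Also,
$$\|W_\lambda g_0\|=\sup_{\|f\|\le1}\lambda J(g_0,f)\le h^mJ(g_0,g_0)^{1/2}.$$
Thus $\|S\|=O_P(r_n)$.

Fix $t\in(0,\delta]$ with $C_2C_\ell t\le1/2$. By (S.1) and (S.3), the event $\{\Delta_n\le1/4,\ 2\kappa\|S\|<t\}$ has probability tending to one. On this event, the right side of (S.2) is at most $\|u\|/2$ whenever $\|u\|\le t/\kappa$. It follows that
$$\langle S_{n,\lambda}(g_0+u),u\rangle\le\|S\|\,\|u\|-\tfrac12\|u\|^2<0\qquad\text{if }2\|S\|<\|u\|\le t/\kappa .$$
Along each ray from $g_0$, the derivative of $\ell_{n,\lambda}$ is therefore negative just beyond distance $2\|S\|$. By concavity it stays negative from there on. So each point outside the closed ball of radius $2\|S\|$ about $g_0$ has a strictly smaller value than some point of that ball.

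The ball is weakly compact, and a continuous concave function is weakly upper semicontinuous. The maximum over the ball is thus attained. It is the global maximum, and all maximizers lie in the ball. ∎

**Proof of Corollary 3.5.** Repeat the preceding argument using only rays in $g_0+\mathcal H_0$. With probability tending to one, $\widetilde g$ exists and $u=\widetilde g-g_0$ satisfies $\|u\|\le2\|S_{n,\lambda}(g_0)\|=O_P(r_n)$. We have $\Pi u=u$, and the first-order condition is $\Pi S_{n,\lambda}(\widetilde g)=0$. Hence
$$u-\Pi S_{n,\lambda}(g_0)=\Pi\bigl\{S_{n,\lambda}(g_0+u)-S_{n,\lambda}(g_0)+u\bigr\}.$$
Since $\Pi$ does not increase norms, (S.1)–(S.3) bound the norm of this function by $O_P(b_n)$. ∎

**Proof of Corollary 3.6.** Proposition 3.3 supplies Assumption A.3. By (2.2), (2.4) and Theorem 3.4, the left side of (3.3) is $O_P(\sqrt{nh}\,\kappa b_n)=O_P(\sqrt n\,b_n)$. Moreover,
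$$\sqrt n\,b_n=O\bigl((nh^3)^{-1/2}+h^{m-1}+C_\ell(nh^{4m-1})^{1/2}\bigr)=o(1).$$
This proves (3.3).

The variables $X_{ni}=(h/n)^{1/2}\epsilon_iK_{z_0}(Z_i)$ are independent and centered, and their variances sum to $hV(K_{z_0},K_{z_0})$. Since $\|K_{z_0}\|_{\sup}\le\kappa^2$ and $PK_{z_0}^2\le C_2\kappa^2$,
$$\sum_{i=1}^nE|X_{ni}|^3=O(n^{-1/2}h^{3/2}\kappa^4)=O\bigl((nh)^{-1/2}\bigr)=o(1).$$
The limit follows from Lyapunov's theorem if $\sigma_{z_0}^2>0$, and from Chebyshev's inequality if $\sigma_{z_0}^2=0$. ∎
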